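\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
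\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[A Borel--Weil theorem for first BGG operators]{A Borel--Weil theorem and a sharp rank bound for first BGG operators on homogeneous conformal geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the local solutions of all first BGG operators on a homogeneous conformal geometry simultaneously. They are the weight vectors among the regular functions on one quasi--affine variety, and the symmetries act on them through one algebraic group. This group exists even without homogeneity. Its rank is at most $\lfloor 3n/2\rfloor-1$ in dimension $n\geq4$ and at most $2$ in dimension $3$. Both bounds are attained.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,[g])$ be a smooth conformal manifold of dimension $n\geq3$ and arbitrary signature, and fix $o\in M$. Each dominant integral weight $\lambda$ of $\mathfrak{so}(n+2,\C)$ determines a first BGG operator, \cite{CSS}. Einstein scales, twistor spinors, conformal Killing--Yano forms and conformal Killing tensors are among the solutions of these operators. We write $\bS_\lambda$ for the space of germs at $o$ of complex solutions. A Lie algebra $\fk$ of conformal Killing fields acts on $\bS_\lambda$, which gives a representation $\phi_\lambda$ of the simply connected group $K$ with Lie algebra $\fk$.

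For transitive $\fk$, Gregorovi\v c and Zalabov\'a \cite[Theorems 1.1 and 3.1]{GZ} write the solutions as $k\mapsto\pi(\phi_\lambda(k)^{-1}v)$, where $\pi$ is the evaluation at $o$. They compute $\phi_\lambda$ from a prolongation connection, one $\lambda$ at a time. Their theorem does not say which representations occur as $\lambda$ varies, and these need not come from the adjoint representation. For the G\"odel metric, a central element of $\fk$ acts on conformal Killing--Yano $2$--forms with eigenvalues $\pm i/\sqrt2$, \cite[Section 3.5]{GZ}. So each further operator could in principle bring new transcendental functions into the solutions.

We show that finitely many functions suffice for all the operators, and we find the optimal bound on the number of exponents. Let $T$ be a maximal torus of $Spin(n+2,\C)$, let $|\lambda|$ be twice the first coordinate of $\lambda$, and put
\[
r(3)=2,\qquad r(n)=\lfloor 3n/2\rfloor-1\quad\text{for }n\geq4 .
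\]
We will see that the Cartan product makes $\cR:=\bigoplus_\lambda\bS_\lambda$ an integral domain.

\begin{thm}\label{main}
Suppose that $\fk$ spans $T_oM$. There are a connected complex linear algebraic group $\hat K$ of rank at most $r(n)$, a homomorphism $\tau:K\to\hat K$ and a normal quasi--affine $\hat K\times T$--variety $Y$, all independent of $\lambda$, such that the following holds.
\begin{enumerate}
\item There is an isomorphism of algebras $\cR\cong\C[Y]$. It identifies $\bS_\lambda$ with the $T$--weight space $\C[Y]_\lambda$ and $\phi_\lambda(k)$ with the action of $\tau(k)$. Thus the local solutions of each first BGG operator are exactly the sections
\[
k\mapsto \pi(\tau(k)^{-1}v),\qquad v\in\C[Y]_\lambda .
\]
\item There are finitely many solutions $\sigma_0,\dots,\sigma_s$ such that every solution of every first BGG operator is a polynomial in them divided by a power of $\sigma_0$.
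\item Fix exponential coordinates $x\mapsto\exp(x_1X_1)\cdots\exp(x_nX_n)o$, $X_i\in\fk$. There are a constant $c$ and numbers $\mu_{ij}\in\C$, $i\leq n$, $j\leq r(n)$, such that for all $\lambda$, the components of the elements of $\bS_\lambda$ in the induced frame are polynomials of degree at most $c|\lambda|$ in $x_i$ and $e^{\pm\mu_{ij}x_i}$.
\end{enumerate}
\end{thm}

On the flat model one can take for $Y$ the quotient of $Spin(n+2,\C)$ by a maximal unipotent subgroup, and (1) is the Borel--Weil theorem. The global solutions on a connected $M$ form a $\hat K$--submodule of $\bS_\lambda$, so the theorem covers them as well. The group $\hat K$ and the bound on its rank do not need transitivity.

\begin{thm}\label{hull}
Let $\fk$ be any Lie algebra of conformal Killing fields on any smooth conformal manifold of dimension $n\geq3$.
\begin{enumerate}
\item The field $\Frac\cR$ is finitely generated over $\C$. There are a connected linear algebraic group $\hat K$, acting rationally and faithfully on $\cR$ by graded automorphisms, and a homomorphism $\tau:K\to\hat K$ with Zariski dense image that induces all the $\phi_\lambda$.
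\item For each $X\in\fk_\C$, the eigenvalues of $X$ on all the spaces $\bS_\lambda$ together generate a free abelian group $\Lambda(X)$ of rank at most $r(n)$. Moreover, $\rk\hat K\leq r(n)$.
\item Homogeneous geometries attain the bounds in (2) in every indefinite signature, and for $n=3$ in every signature.
\end{enumerate}
\end{thm}

Two points remain open. In definite signature with $n\geq4$, we only show that the best bound lies between $n-1$ and $r(n)$. Also, we do not bound the weights of $\sigma_0,\dots,\sigma_s$, so the construction of $Y$ is not an algorithm. However, Proposition \ref{explicit} gives an explicit finite list of possible exponents for symmetries that preserve a null geodesic.

The calculus of \cite{GZ} is available for all homogeneous parabolic geometries, \cite{GZ1}, and it is applied to Killing and conformal Killing $2$--tensors on plane waves in \cite{GZ2}. A description uniform in $\lambda$ is known for \emph{normal} solutions. These are governed by the conformal holonomy and are polynomial in normal frames, \cite{CGH}. Our theorems concern all solutions.

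In Section \ref{sec2} we construct $\cR$ and $\hat K$. We use a curved version of Zhelobenko's indicator system, \cite{Zh}, and Siegel's counting argument, \cite{Si}, phrased with valuations as in \cite{KK}. Section \ref{sec3} contains the rank bound and the examples. It uses the symplectic geometry of complex null geodesics, cf.\ \cite{LeB}, and rational first integrals, whose spaces of bounded degree are studied in \cite{Kr}. Series expansions are used to compare log--canonical and canonical Poisson brackets in \cite{GL,MO}, and Lemma \ref{val} is in that spirit. We prove Theorem \ref{main} in Section \ref{sec4}. Its last step is a theorem of Winkelmann \cite{Wi}, which builds on work of Nagata.

\subsection*{Notation}
We write $\fg=\mathfrak{so}(n+2,\C)=\fg_{-1}\oplus\fg_0\oplus\fg_1$ and $\fp=\fg_0\oplus\fg_1$, and $T\subset G_0\subset P$ are the corresponding subgroups of $Spin(n+2,\C)$. The positive root spaces span $\fn\subset\fp$. The only simple root in $\fg_1$ is $\beta=\epsilon_1-\epsilon_2$, with $\mathfrak{sl}_2$--triple $e_+,e_0,e_-$. The highest root is $\theta=\epsilon_1+\epsilon_2$, with root vector $e_\theta\in\fg_1$. The centralizer of $e_\theta$ and the normalizer of $\C e_\theta$ are
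\[
\fg_\theta=\fl\oplus\fu,\qquad \fq=\C\theta^\vee\oplus\fg_\theta=(\fq\cap\fp)\oplus\C e_- .
\]
Here $\fu\subset\fn\subset\fg_\theta$, the ideal $\fu$ is the nilradical of $\fq$, and $\fl=\langle e_+,e_0,e_-\rangle\oplus\mathfrak{so}(n-2,\C)$ has rank $\lfloor n/2\rfloor$.

We denote by $\bV_\lambda$ the irreducible $\fg$--module of lowest weight $-\lambda$, by $\bX_\lambda=\bV_\lambda/\fg_1\bV_\lambda$ its projective slot, and by $\xi\in\bX_\lambda^*\subset\bV_\lambda^*$ a highest weight vector. Finally, $\cR_{\leq m}=\bigoplus_{|\lambda|\leq m}\bS_\lambda$.

\section{The algebra of solutions}\label{sec2}

We do not assume homogeneity in this section or the next.

\subsection{Solutions as functions on the Cartan bundle}
Let $U$ be a coordinate neighborhood centered at $o$. Let $\omega_U$ be the pullback of the normal conformal Cartan connection by a section over $U$, and extend it to $U\times P$ by $\omega=\Ad_b^{-1}\omega_U+b^{-1}db$. For $A\in\fg$, the complex vector field $D_A=\omega^{-1}(A)$ is a derivation of $C^\infty(U,\C)\otimes\C[P]$. By taking Taylor series, it is also a derivation of the domain
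\[
\cO:=\C[[x_1,\dots,x_n]]\otimes\C[P].
\]
We have
\begin{equation}\label{com}\tag{Com}
[D_A,D_{A'}]=D_{[A,A']}-D_{\kappa(A,A')}.
\end{equation}
The curvature $\kappa$ vanishes if an argument lies in $\fp$. It has values in $\fp$, and in $\fg_1$ if $n=3$, \cite[Section 1.6]{CS}. Since $\fq\cap\fp$ has codimension one in $\fq$, the map $A\mapsto D_A$ is a representation of $\fq$. We put $D:=D_{e_-}$.

A section of the bundle with fiber $\bX_\lambda$ is an equivariant function $\sigma:U\times P\to\bX_\lambda$. By the Peter--Weyl decomposition of $\C[G_0]$, the map $\sigma\mapsto f_\sigma:=\langle\xi,\sigma\rangle$ identifies these sections with the functions of weight $\lambda$ that are killed by $\fn$. The product of such functions corresponds to the Cartan product of sections.

\begin{lem}\label{ind}
The section $\sigma$ solves the first BGG equation if and only if $D^{\lambda(e_0)+1}f_\sigma=0$.
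\end{lem}
\begin{proof}
Put $\ell=\lambda(e_0)$. Let $s$ be the tractor obtained from $\sigma$ by the splitting operator. Its tractor derivative $\psi(A)=D_As+As$ has values in $\ker\partial^*\subset\fg_1\otimes\bV_\lambda$, and the BGG operator maps $\sigma$ to the class of $\psi$ in $H_1(\fg_1,\bV_\lambda)$. For $\xi_j=e_-^j\xi$ we have $\xi_{\ell+1}=0$ and
\[
D\langle\xi_j,s\rangle=\langle\xi_{j+1},s\rangle+\langle\xi_j,\psi(e_-)\rangle,\qquad 0\leq j\leq \ell.
\]
The last term is a nonzero multiple of the component of $\psi$ of weight $-\lambda+(j+1)\beta$. As $\beta$ is simple, this weight space is the line spanned by $e_+\otimes e_+^jv_0$, where $v_0$ is a lowest weight vector. For $j<\ell$, the map $\partial^*$ is injective on this line, so the component vanishes. Hence $D^{\ell+1}f_\sigma=\langle\xi_\ell,\psi(e_-)\rangle$.

By Kostant's theorem, \cite[Section 3.3]{CS}, $H_1(\fg_1,\bV_\lambda)$ is an irreducible $G_0$--module of lowest weight $-\lambda+(\ell+1)\beta$. Thus $D^{\ell+1}f_\sigma$ is the lowest weight component of the class of $\psi$. By equivariance and irreducibility, it vanishes on $U\times G_0$, or equivalently on $U\times P$, exactly if the class vanishes.
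\end{proof}

By the Leibniz rule, products of solutions are solutions. A germ of a solution is determined by a finite jet at $o$, because $s$ is parallel for the prolongation connection, \cite{HSSS}. So $\cR$ is a subalgebra of the algebra $\cO^\fn$ of $\fn$--invariants.

A conformal Killing field $X$ lifts to a $P$--invariant vector field $\tilde X$ preserving $\omega$. It commutes with all $D_A$, and $X\mapsto-\tilde X$ is the action of $\fk$ on $\cR$. Here, as in \cite{GZ}, the bracket of $\fk$ is minus the bracket of vector fields.

\subsection{Leading terms}
Restrict the elements of $\cO^\fn$ to $b=\exp(y)t$, where $t\in T$ and $y$ lies in the sum of the negative root spaces of $\fg_0$. This embeds $\cO^\fn$ into $\C[[x]][y,t^{\pm1}]$. Order the monomials in $x,y,t$ first by their degree in $x$ and then lexicographically. Let $\nu(f)$ be the exponent of the least monomial of $f\neq0$. Then $\nu$ extends to a valuation of $\Frac\cO^\fn$. We will use two elementary facts, which hold for every such monomial valuation.
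\begin{itemize}
\item On a complex subspace of dimension $N$, it takes exactly $N$ values.
\item Elements with linearly independent values are algebraically independent.
\end{itemize}

Let $f_0$ be the part of $f$ of lowest degree in $x$. Identify $T_oM\otimes\C$ with $\fg_{-1}$ by $\omega_U$. The only part of $D$ that lowers the degree in $x$ is $D_0=\sum_i v_i(b)\partial_{x_i}$, where $v(b)$ is the $\fg_{-1}$--component of $\Ad_be_-$.

\begin{lem}\label{lead}
Let $0\neq f\in\cO^\fn$ have dominant weight $\lambda$ and satisfy $D_0^{\lambda(e_0)+1}f_0=0$. Then
\[
f_0=t^\lambda\langle\xi,\exp(-y)\exp(-x)v\rangle
\]
for some $v\in\bV_\lambda$, and $\|\nu(f)\|\leq C_n|\lambda|$ for a constant $C_n$. This applies to every nonzero $f\in\bS_\lambda$.
\end{lem}
\begin{proof}
For the flat connection $\omega_U=dx$, we have $D=D_0$ along $\fg_{-1}\times G_0$. So $f_0$ is a solution on the flat model by Lemma \ref{ind}, and it comes from a parallel tractor $\exp(-x)v$. Its degree in $(x,y)$ is at most the height $\mathrm{ht}_\lambda$ of the difference between the highest and the lowest weight of $\bV_\lambda$. Both $\mathrm{ht}_\lambda$ and $\|\lambda\|$ are $O(|\lambda|)$. The last claim follows by taking the lowest order part of $D^{\lambda(e_0)+1}f=0$.
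\end{proof}

\begin{prop}\label{field}
The field $\Frac\cR$ is finitely generated. If $d$ is its transcendence degree, then $\dim\cR_{\leq m}\leq Cm^d$ for some $C$ and all $m\geq1$.
\end{prop}
\begin{proof}
Let $d$ be the rank of the group generated by the values of $\nu$ on $\cR$. Components of different weights have different values, so $\|\nu\|\leq C_nm$ on $\cR_{\leq m}$. Counting lattice points gives $\dim\cR_{\leq m}\leq Cm^d$.

Choose $f_1,\dots,f_d\in\cR_{\leq c}$ with independent values. Suppose $h_1,\dots,h_s\in\cR_{\leq c'}$ are linearly independent over $F=\C(f_1,\dots,f_d)$. The products $h_if_1^{a_1}\cdots f_d^{a_d}$ with $0\leq a_j<m$ are linearly independent over $\C$, so $sm^d\leq C(dcm+c')^d$ for all $m$. This bounds $s$ independently of $c'$. Hence the $F$--span of $\cR$ is a finite--dimensional domain over $F$. It is therefore a field, and it equals $\Frac\cR$.
\end{proof}

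\subsection{The group $\hat K$}

\begin{prop}\label{group}
Theorem \ref{hull}(1) holds. Each $\Lambda(X)$ is free of finite rank, and $\rk\hat K=\max_{X\in\fk_\C}\rk\Lambda(X)$.
\end{prop}
\begin{proof}
Let $\hat K_m$ be the Zariski closure of the image of $K$ in $GL(\cR_{\leq m})$. It is connected, and the restrictions $\hat K_{m'}\to\hat K_m$, $m'\geq m$, are onto. Its elements preserve the weight spaces and the products $\cR_{\leq i}\times\cR_{\leq j}\to\cR_{\leq m}$ for $i+j\leq m$, as these are closed conditions.

Choose $m_0$ such that $\cR_{\leq m_0}$ generates $\Frac\cR$. Let $\gamma\in\hat K_m$ act trivially on $\cR_{\leq m_0}$, and let $f\in\cR_{\leq m}$. Write $hf=a$, where $a$ and $h\neq0$ are polynomials in elements of $\cR_{\leq m_0}$. Lifting $\gamma$ to $\hat K_{m'}$ for large $m'$ gives $h\,\gamma(f)=a$, so $\gamma(f)=f$. Thus $\hat K_m\to\hat K_{m_0}$ is an isomorphism for all $m\geq m_0$, and $\hat K:=\hat K_{m_0}$ has the required properties.

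The semisimple part of $d\tau(X)$ lies in the Lie algebra of a maximal torus, whose characters are generated by the weights of the faithful module $\cR$. So $\Lambda(X)\subset\C$ is a quotient of the character lattice, and it is free of rank at most $\rk\hat K$.

Eigenvalues depend only on the image of $X$ in the quotient of $\hat K$ by its unipotent radical. By Zariski density, the image $\fk'$ of $\fk_\C$ in the Lie algebra of this quotient contains the derived algebra, \cite[Section 7]{Bo}. Let $\mathfrak t'$ be the Lie algebra of a maximal torus of the quotient. No nonzero character vanishes on $\fk'\cap\mathfrak t'$, because a multiple of it would extend to a nontrivial character of $\hat K$ trivial on $\tau(K)$. So some element of $\fk'\cap\mathfrak t'$ avoids the countably many kernels. For its preimage $X$, we get $\rk\Lambda(X)=\rk\hat K$.
\end{proof}

\section{The sharp rank bound}\label{sec3}

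Fix $X\in\fk_\C$. For $n\geq4$ we have $r(n)=(n-1)+\lfloor n/2\rfloor$. The first summand will come from first integrals of null geodesics and the second from $\fl$.

\subsection{Rational first integrals of null geodesics}
Let $\Bbbk=\Frac\C[[x]]$ and $Q=\sum g^{ij}p_ip_j$, and let $\cK=\Frac(\Bbbk[p]/(Q))$ be the function field of the null cone. Differentials of elements of $\cK$ lie in the $\cK$--span of $dx_i,dp_i$ modulo $dQ$. Put
\[
\cM:=\{f\in\cK:\{Q,f\}=0\}
\]
for the canonical Poisson bracket. Differentials of elements of $\cM$ lie in the symplectic space $dQ^\perp/\langle dQ\rangle$ of dimension $2n-2$. So the bracket descends to the field $\cM$.

The map $(x,b)\mapsto\langle\Ad_be_\theta,\omega_U\rangle$, given by the Killing form, sends $U\times P$ onto the nonzero complex null covectors. It identifies $\cK$ with the invariants in $\Frac\cO$ of the stabilizer $P_\theta\subset P$ of $e_\theta$. Homogeneous polynomials of degree $j$ in $p$ become elements of $\cO^\fn$ of weight $j\theta$. The tautological form pulls back to $\vartheta=\langle e_\theta,\omega\rangle$. Since $\kappa$ has values in $\fp$,
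\[
d\vartheta(D_A,D_{A'})=-\langle e_\theta,[A,A']\rangle,\qquad\text{so}\qquad \ker d\vartheta=\omega^{-1}(\fg_\theta).
\]
As $e_-\in\fg_\theta\setminus\fp$, the field $D$ projects to a nonzero multiple of $\{Q,\cdot\}$. Thus $\cM=\cK\cap\ker D$. The field $\tilde X$ projects to the cotangent lift of $X$, so it acts on $\cM$ as a derivation of both the product and the bracket.

\begin{lem}\label{indep}
If $f_1,\dots,f_d\in\cM$ are algebraically independent over $\C$, then $df_1,\dots,df_d$ are linearly independent over $\cK$.
\end{lem}
\begin{proof}
Let $h\in\C[[x]][p]/(Q)$ be a common denominator of the $f_i$. Let $u\neq0$ be a polynomial of degree at most $m$ in the $f_i$. Then $a=h^mu$ is a polynomial of degree $O(m)$ in $p$, and $h\,Da=ma\,Dh$. The lowest order part of this equation is $h_0D_0a_0=ma_0D_0h_0$, so $D_0(a_0/h_0^m)=0$. Therefore
\[
h_0^m\,e^{sD_0}a_0=a_0\,(e^{sD_0}h_0)^m .
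\]
If $\delta$ is the degree of $e^{sD_0}h_0$ in $s$, we obtain $D_0^{m\delta+1}a_0=0$.

The same equation holds for each weight component of $a_0$. Multiply the component of weight $j\theta$ by the character of $P$ of weight $m\delta\epsilon_1$, which is killed by $D_0$. The product has weight $\lambda=j\theta+m\delta\epsilon_1$, and $\lambda(e_0)=m\delta$. Lemma \ref{lead} gives $\nu(a)=O(m)$, and hence $\nu(u)=O(m)$.

So $\nu$ takes $\binom{m+d}{d}$ values of size $O(m)$ on $\C[f_1,\dots,f_d]$. Consequently this ring contains $u_1,\dots,u_d$ with linearly independent values. Let $w_l$ run through the variables $x,y,t$. Then $w_l\partial_{w_l}u_i/u_i$ equals the $l$--th entry of $\nu(u_i)$ plus a term of positive valuation. Thus the Jacobian matrix of the $u_i$ has rank $d$. By the chain rule, the $df_i$ are independent.
\end{proof}

\begin{lem}\label{val}
Let $F\subset\cM$ be a Poisson subfield with Poisson center $\cZ$. There is a valuation $v$ of $\cK$, trivial on $\cZ$, such that $v(\{u,w\}/uw)>0$ for all nonzero $u,w\in F$.
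\end{lem}
\begin{proof}
Choose a maximal set $z_1,\dots,z_c\in\cZ$ algebraically independent over $\Bbbk$. Complete it to a transcendence basis of $\cK/\Bbbk$ by some of the momenta, say $p_1,\dots,p_e$. The partial derivatives with respect to $x,z,p_1,\dots,p_e$ extend uniquely to $\cK$, and
\[
du=\sum_iu_{x_i}dx_i+\sum_{i\leq e}u_{p_i}dp_i+\sum_lu_{z_l}dz_l .
\]
The $z_l$ Poisson commute with $u$, with $w$ and with each other, so the last sum does not contribute to $\{u,w\}$. We get
\[
\frac{\{u,w\}}{uw}=\sum_{i\leq e}\frac1{p_i}\Big(\frac{p_iu_{p_i}}{u}\,\frac{w_{x_i}}{w}-\frac{u_{x_i}}{u}\,\frac{p_iw_{p_i}}{w}\Big).
\]
If $e=0$, all brackets vanish and the trivial valuation works. Otherwise put $\Bbbk_1=\Bbbk(z,p_2/p_1,\dots,p_e/p_1)$. Embed the finite extension $\cK$ of $\Bbbk_1(p_1)$ into the Puiseux series in $1/p_1$ over $\overline{\Bbbk_1}$, and let $v$ be the order of a series. It is trivial on $\cZ$, which is algebraic over $\Bbbk(z)$. The derivations $\partial_{x_i}$ and $p_i\partial_{p_i}$ preserve $\Bbbk_1$ and map $p_1$ to $0$ or $p_1$. So they act termwise and do not decrease $v$. The formula gives $v(\{u,w\}/uw)\geq1$.
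\end{proof}

\begin{prop}\label{integrals}
The eigenvalues of $\tilde X$ on $\cM$ form a group of rank at most $n-1$.
\end{prop}
\begin{proof}
Let $f_1,\dots,f_r\in\cM$ be eigenvectors with $\Q$--independent eigenvalues, and let $F_0=\cM\cap\ker\tilde X$. Distinct monomials in the $f_i$ have distinct eigenvalues, so the $f_i$ are algebraically independent over $F_0$. By Lemma \ref{indep}, $F_0$ has a finite transcendence basis $f_{r+1},\dots,f_d$. The field $F=F_0(f_1,\dots,f_r)$ is closed under the bracket. Its derivations have the commuting basis $\partial_i=f_i\,\partial/\partial f_i$, and
\[
\{u,w\}=\sum_{i,l}\Pi_{il}\,\partial_iu\,\partial_lw,\qquad \Pi_{il}=\frac{\{f_i,f_l\}}{f_if_l}\in F_0 .
\]
The derivations $\partial_1,\dots,\partial_r$ kill $F_0$, so they preserve the bracket.

Let $2j$ be the rank of $\Pi$. By Lemma \ref{indep}, the $df_i$ span a $d$--dimensional subspace of a symplectic space of dimension $2n-2$. The form has rank $2j$ on it, so it contains an isotropic subspace of dimension $d-j$. Hence $d-j\leq n-1$.

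Let $I$ be the $F$--span of the derivations $H_u=\{u,\cdot\}$, $u\in F$. It has dimension $2j$ and is closed under commutators. It carries the skew form $\Omega$ given by $\Omega(H_u,\eta)=\eta(u)$, which is invariant under every $H_u$. Put
\[
\fa=I\cap\langle\partial_1,\dots,\partial_r\rangle_F,\qquad a=\dim\fa\geq r+2j-d .
\]
We will prove $a\leq j$, which gives $r\leq d-j\leq n-1$.

Let $\eta_s=\sum_{i\leq r}c_{si}\partial_i$ be the reduced echelon basis of $\fa$. Its entries lie in $F_0$, because those of $\Pi$ do. For $u\in F$,
\[
\sum_iH_u(c_{si})\partial_i=[H_u,\eta_s]+\sum_ic_{si}H_{\partial_iu}\in\fa .
\]
This vector has zero pivot entries, so it vanishes. Thus the $c_{si}$ lie in the Poisson center $\cZ$ of $F$. It follows that the $\eta_s$ commute and preserve the bracket, so $[H_u,\eta_s]=-H_{\eta_su}$. Therefore
\[
H_u\,\Omega(\eta_s,\eta_t)=-\Omega(H_{\eta_su},\eta_t)-\Omega(\eta_s,H_{\eta_tu})=[\eta_s,\eta_t]u=0,
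\]
that is, $\Omega(\eta_s,\eta_t)\in\cZ$.

Take $v$ from Lemma \ref{val}, so that $v(\Pi_{il})>0$. For a covector $\gamma\in F^d$, put $\gamma^\sharp=\sum\gamma_i\Pi_{il}\partial_l$. Then $\gamma\mapsto\gamma^\sharp$ maps onto $I$, and $\Omega(\gamma^\sharp,\eta)=\gamma(\eta)$ for $\eta\in I$. The space $W=\{\gamma:\gamma^\sharp\in\fa\}$ has dimension $a+d-2j$. Suppose $\gamma\in W$ has entries in the valuation ring, and write $\gamma^\sharp=\sum b_s\eta_s$. The $b_s$ are entries of $\gamma^\sharp$, so $v(b_s)>0$. As $v$ is trivial on $\cZ$,
\[
v(\gamma(\eta_t))=v\Big(\sum_sb_s\Omega(\eta_s,\eta_t)\Big)>0 .
\]
Over the residue field, these $\gamma$ reduce to a space of dimension $\dim W$. It annihilates the reductions of $\eta_1,\dots,\eta_a$, which exist since $c_{si}\in\cZ$, and are independent by the echelon form. So $a+d-2j\leq d-a$, as required.
\end{proof}

\subsection{From first integrals to all solutions}

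\begin{proof}[Proof of Theorem \ref{hull}(2)]
By Proposition \ref{group}, it suffices to bound the rank of $\Lambda=\Lambda(X)$. Choose finitely many eigenvectors in the spaces $\bS_\lambda$ whose eigenvalues generate $\Lambda$. By Lemma \ref{ind}, each of them generates a finite--dimensional $\fl$--module in $\cO$. This module is killed by $\fu$, and $\tilde X$ acts on it by a scalar.

Let $B\subset\Frac\cO$ be the algebra generated by these modules, and let $V=\Spec B$. The action of $\fl$ integrates to an action on $V$ of $L=SL(2,\C)\times L_0$, where $L_0\subset P$ is the connected subgroup with Lie algebra $\mathfrak{so}(n-2,\C)$. The eigenspaces of $\tilde X$ grade $B$ by $\Lambda$. So the torus $T_\Lambda=\mathrm{Hom}(\Lambda,\C^*)$ acts on $V$ and commutes with $L$. It acts freely where none of the chosen eigenvectors vanishes.

Let $\Lambda_0\subset\Lambda$ be the group of eigenvalues of $\tilde X$ on $\C(V)^L$. An eigenvector in $\C(V)^L$ is killed by $\fg_\theta$, so it is fixed by the identity component of $P_\theta$. The product of its translates by the finitely many components of $P_\theta$ is again killed by $\fg_\theta$, and thus lies in $\cM$. Its eigenvalue is a positive multiple of the original one. Proposition \ref{integrals} gives $\rk\Lambda_0\leq n-1$.

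The field $\C(V)^L$ is generated by eigenvectors. Indeed, the eigenvectors in $\C(V)$ span a Laurent polynomial ring over the field $\C(V)^{T_\Lambda}$. Write an $L$--invariant as a quotient of coprime Laurent polynomials, with constant term $1$ in the denominator. As $L$ preserves the grading, it fixes both polynomials and all their terms.

Hence the subgroup $T_0\subset T_\Lambda$ that is trivial on $\Lambda_0$ acts trivially on $\C(V)^L$. By Rosenlicht's theorem, the codimension of a generic orbit equals the transcendence degree of the field of invariants, \cite[Section 2.3]{PV}. So generic orbits of $L$ and of $L\times T_0$ have equal dimension. The stabilizer $S\subset L\times T_0$ of a generic point therefore projects onto a subgroup of finite index in $T_0$. It projects injectively to $L$, as $T_\Lambda$ acts freely at that point. Thus
\[
\rk\Lambda-\rk\Lambda_0=\dim T_0\leq\rk S\leq\rk L=\lfloor n/2\rfloor ,
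\]
which is the claim for $n\geq4$.

Let $n=3$. If $\Lambda_0=0$, then $\rk\Lambda\leq1$. Otherwise $\cM$ contains an eigenvector $f$ with nonzero eigenvalue. Keeping the top degree parts in $p$ of its numerator and denominator, we may assume that it is homogeneous. Dividing by a power of the $\tilde X$--invariant first integral $\sum X^ip_i$, we may assume that its degree is zero. Then $\fq$ kills $f$.

Let $\mathfrak c$ be the $(-1)$--eigenspace of $\ad\theta^\vee$. It is the standard module of $\fl=\mathfrak{sl}_2$. Since $\kappa$ has values in $\fg_1\subset\fq$, formula \eqref{com} shows that $A\mapsto D_Af/f$ is an $\fl$--equivariant map on $\mathfrak c$ whose image is killed by $\fu$ and $\tilde X$. This map is nonzero. Otherwise \eqref{com} and $\fg=\fq+\mathfrak c+[\mathfrak c,\mathfrak c]$ would give $D_Af=0$ for all $A$, and so $\tilde Xf=0$. Add its image to the generators of $B$ and repeat the argument above. Now $S$ embeds into the stabilizer of a nonzero vector of $\C^2$, which is unipotent. Hence $\rk\Lambda=\rk\Lambda_0\leq2$.
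\end{proof}

\subsection{Homogeneous plane waves}

\begin{proof}[Proof of Theorem \ref{hull}(3)]
For $n=3$, take the flat model with its full symmetry algebra, which has rank $2$. Let $n\geq4$ and $m=n-2$. Give $\R^m$ a scalar product of any signature, and let $N$ be a skew and $B$ a symmetric endomorphism. Consider the plane wave, \cite{BO},
\[
g=2\,du\,dv+\langle x,B(u)x\rangle\,du^2+\langle dx,dx\rangle,\qquad B(u)=e^{uN}Be^{-uN}.
\]
It has the Killing fields $\partial_v$, $X_0=\partial_u+(Nx)\cdot\partial_x$, and $Z_b=b(u)\cdot\partial_x-\langle b'(u),x\rangle\partial_v$ for $b''=B(u)b$. Together with the homothety $X_1=2v\partial_v+x\cdot\partial_x$, they span a transitive Lie algebra $\fk$. Put $X=X_0+\varepsilon X_1$. Conformal weights shift the eigenvalues of the Lie derivative along $X$ by integer multiples of $\varepsilon$ in the cases below. We find the following elements of $\Lambda(X)$.
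\begin{enumerate}
\item We have $[X,\partial_v]=-2\varepsilon\partial_v$.
\item Let $\pm\mu_1,\dots,\pm\mu_m$ be the roots of the even polynomial $\det((N+\mu)^2-B)$. If $(N+\mu)^2c=Bc$ and $b=e^{u(N+\mu)}c$, then $[X,Z_b]=(\mu-\varepsilon)Z_b$.
\item The $2$--forms $du\wedge\langle c,dx\rangle$ are parallel, hence conformal Killing--Yano. Modulo $\Z\varepsilon$, they give the eigenvalues $\pm\varphi_1,\dots,\pm\varphi_{\lfloor m/2\rfloor}$ of $N$.
\item The Ricci tensor is $-\mathrm{tr}(B)\,du^2$. So $e^{\varrho u}$ is an Einstein scale if $m\varrho^2=\mathrm{tr}\,B$. Modulo $\Z\varepsilon$, it gives $\varrho$.
\end{enumerate}
These are $1+m+\lfloor m/2\rfloor+1=r(n)$ numbers. It remains to choose real $N,B$ with $\Q$--independent $\mu_i,\varphi_j,\varrho$, because we can then choose $\varepsilon$ outside their span.

Fix a nonzero integral linear form in $\mu_i,\varphi_j,\varrho$. Its product over all labelings and signs of these numbers is a polynomial in $(N,B)$. If one complex pair has independent $\mu_i,\varphi_j,\varrho$, then all these countably many polynomials are nonzero, and almost every real pair avoids their zeros.

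Over $\C$, take block diagonal matrices with blocks $N=\left[\begin{smallmatrix}0&a\\-a&0\end{smallmatrix}\right]$ and $B=\left[\begin{smallmatrix}c_1-a^2&0\\0&c_2-a^2\end{smallmatrix}\right]$, plus a $1\times1$ block if $m$ is odd. The determinant in (2) for a $2\times2$ block is
\[
\mu^4-(c_1+c_2-4a^2)\mu^2+c_1c_2 .
\]
So $\mu_1,\mu_2$ and $\varphi=ia$ can be prescribed freely, and the block of $B$ has trace $\mu_1^2+\mu_2^2-2\varphi^2$. We thus obtain every point of the quadric $m\varrho^2=\sum\mu_i^2-2\sum\varphi_j^2$. It is irreducible and lies in no hyperplane, so it has a point with $\Q$--independent coordinates.
\end{proof}

In definite signature, the homogeneous metric $dt^2+\sum_{i<n}e^{2a_it}dx_i^2$ with $\Q$--independent $a_i$ has $\rk\hat K\geq n-1$. Indeed, the Killing field $X=\partial_t-\sum a_ix_i\partial_{x_i}$ satisfies $[X,\partial_{x_i}]=a_i\partial_{x_i}$.

\section{Solutions on homogeneous conformal geometries}\label{sec4}

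Now let $X_1,\dots,X_n\in\fk$ give a basis of $T_oM$. We use the coordinates from Theorem \ref{main}(3) and the section obtained by moving a frame at $o$ by $\exp(x_1X_1)\cdots\exp(x_nX_n)$. Then $\omega_U$ is the pullback of the Maurer--Cartan form of $K$ composed with the conformal extension $\alpha:\fk\to\fg$, \cite[Section 2]{GZ}. In particular, it is analytic. By the definition of flows, each $f\in\cR$ satisfies
\begin{equation}\label{sol}\tag{Sol}
f(x,b)=\big(e^{x_n\tilde X_n}\cdots e^{x_1\tilde X_1}f\big)(0,b).
\end{equation}
This is the formula $k\mapsto\pi(\phi_\lambda(k)^{-1}v)$ of \cite{GZ}.

\subsection{Solutions in exponential coordinates}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $(\mu_{ij})_j$ be a basis of $\Lambda(X_i)$. It has at most $r(n)$ elements by Theorem \ref{hull}. The functions $x_i$ and $e^{\mu_{ij}x_i}$ are algebraically independent. By \eqref{sol},
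\[
\cR\subset\cE\otimes\C[P],\qquad \cE:=\C[x_i,e^{\pm\mu_{ij}x_i}].
\]
Restriction to $b=\exp(y)t$ embeds $\cR$ into a Laurent polynomial ring. Fix a lexicographic order of its monomials that starts with a chosen variable or its inverse, and let $\nu'(f)$ be the exponent of the greatest monomial of $f$. It suffices to prove $\nu'=O(m)$ on $\cR_{\leq m}$ for each of these finitely many choices.

Let $C$ and $d$ be as in Proposition \ref{field}. The values of $\nu'$ on $\cR$ generate a group of rank at most $d$. The rank equals $d$, because polynomials of degree at most $m$ in $d$ algebraically independent elements give $\binom{m+d}d$ values of size $O(m)$. Fix $f_1,\dots,f_d\in\cR_{\leq c}$ with independent values.

Let $0\neq f\in\cR_{\leq m}$. Replacing $f$ by a power scales $m$ and $\nu'(f)$ equally, so we may assume $\nu'(f)=\sum a_i\nu'(f_i)$ with $a_i\in\Z$. Let $a=\max|a_i|$, and assume $a>0$. The products
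\[
f^jf_1^{b_1}\cdots f_d^{b_d},\qquad 0\leq j\leq a/m,\quad 0\leq b_i<a,
\]
have distinct values, since a coordinate with $|a_i|=a$ determines $j$. They lie in $\cR_{\leq(1+dc)a}$. Hence $(a/m)a^d\leq C(1+dc)^da^d$, that is, $a\leq C(1+dc)^dm$.
\end{proof}

\subsection{The variety $Y$}
We use the following result, \cite[Theorem 2]{Wi}. Let $V$ be an irreducible normal complex variety and let $\mathbb L\supset\C$ be a subfield of $\C(V)$. Then there are a finitely generated subalgebra $R_0\subset\C[V]\cap\mathbb L$ with the same fraction field and an open subset $Y_0\subset\Spec R_0$ such that $\C[V]\cap\mathbb L=\C[Y_0]$.

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Take $\hat K$ and $\tau$ from Theorem \ref{hull}. The ring $\mathcal B=\cE\otimes\C[P][s]\subset\cO[s]$ is the coordinate ring of a smooth irreducible affine variety. Since $D$ commutes with the $\tilde X_i$, formula \eqref{sol} also holds for $D^jf$. So $f\mapsto e^{sD}f$ is an injective homomorphism $\cR\to\mathcal B$. Let $\mathbb L\subset\Frac\mathcal B$ be the subfield killed by the derivations
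\[
D-\partial_s\qquad\text{and}\qquad D_{\exp(s\ad e_-)A},\quad A\in\fn,
\]
of $\Frac\cO[s]$. We claim that the image of $\cR$ is $\mathcal B\cap\mathbb L$.

As $\fn$ and $e_-$ lie in $\fq$, we have $D_{\exp(s\ad e_-)A}\,e^{sD}=e^{sD}D_A$. So the image lies in $\mathbb L$. Conversely, let $h\in\mathcal B\cap\mathbb L$ and $f=h|_{s=0}$. Then $h=e^{sD}f$, and $f$ is killed by $\fn$ and by a power of $D$. The same is true for each weight component $f_\lambda$ of $f$. If $f_\lambda\neq0$, the representation theory of $\mathfrak{sl}_2$ gives $\lambda(e_0)\geq0$ and $D^{\lambda(e_0)+1}f_\lambda=0$. Both $f_\lambda$ and $\omega$ are analytic, so this identity of Taylor series holds near $o$. By Lemma \ref{ind}, $f\in\cR$, which proves the claim.

Thus $\cR=\C[Y_0]$ for an open subset $Y_0\subset\Spec R_0$, and $\cR$ is integrally closed. Choose $m$ such that the algebra $R_1$ generated by $\cR_{\leq m}$ contains $R_0$. If the principal open set of $h\in R_0$ lies in $Y_0$, then $R_0[1/h]=R_1[1/h]=\cR[1/h]$. So $Y_0$ is a normal open subset of the $\hat K\times T$--variety $\Spec R_1$. Let $Y$ be the union of its translates. As $\cR$ is stable under $\hat K\times T$, its elements are regular on each translate. Hence $\cR\subset\C[Y]\subset\C[Y_0]=\cR$. Together with \eqref{sol}, this proves (1).

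The ideal of the complement of $Y$ in $\Spec R_1$ is nonzero and $T$--stable, so it contains a weight vector $\sigma_0\neq0$. The principal open set of $\sigma_0$ lies in $Y$, and thus $\cR\subset R_1[1/\sigma_0]$. This proves (2).
\end{proof}

\subsection{Explicit exponents along null geodesics}
For many $X$, a finite list containing the eigenvalues on $\bS_\lambda$ can be read from $\alpha$ and $\kappa$, without a prolongation connection. Recall the height $\mathrm{ht}_\lambda$ from the proof of Lemma \ref{lead}.

\begin{prop}\label{explicit}
Let $X\in\fk_\C$ and $b\in P$ satisfy $A:=\Ad_b^{-1}\alpha(X)\in\fq$. Let $J=\ad A-\kappa(A,\cdot)\in\mathfrak{gl}(\fg)$, with $\kappa$ taken at $(0,b)$. Then each eigenvalue of $\tilde X$ on $\bS_\lambda$ is the sum of an eigenvalue of $A$ on $\bV_\lambda^*$ and at most $\mathrm{ht}_\lambda$ eigenvalues of $J$, with repetitions allowed.
\end{prop}
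\begin{proof}
After a constant change of the section, $b$ is the identity. Let $0\neq f\in\bS_\lambda$ and $\tilde Xf=\mu f$. The $\fq$--module $W$ generated by $f$ is irreducible of highest weight $\lambda$, so it is isomorphic to a submodule of $\bV_\lambda^*$. The field $Z=\tilde X-D_A$ acts on $W$ as $\mu-A$ and vanishes at $(0,b)$. By \eqref{com}, it acts on the cotangent space at this point as the transpose of $J$. Let $j$ be the least vanishing order there of an element of $W$. By Lemma \ref{lead}, $j\leq\mathrm{ht}_\lambda$. Taking $j$--jets gives a nonzero $Z$--equivariant map $W\to S^j\fg^*$. So $Z$ has a common eigenvalue on these two spaces, which is the claim.
\end{proof}

The assumption holds if $X$ is a Killing field that is nonzero, null and satisfies $\nabla_XX=0$ at $o$. Indeed, its cotangent lift at $g(X,\cdot)$ is then tangent to the geodesic flow, so $A\in\fg_\theta$ for a suitable $b$. On a naturally reductive space, such vectors span the complexified reductive complement.

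\end{document}
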